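\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\PP}{\mathscr{P}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A Short Proof of the Haagerup--Pisier Characterization of the Weak Expectation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved a characterization of the Weak Expectation Property (WEP), announced by Haagerup, in which the minimal and maximal tensor norms are compared only on the linear span of the free unitary generators, without matrix amplification. We give a short proof of this theorem and of its version for an arbitrary inclusion of $C^*$-algebras. The main step is to extend one linear form by the Hahn--Banach theorem and to apply the GNS construction to the extension.
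\end{abstract}

Let $\CC$ be the full $C^*$-algebra of the free group $\mathbb F_\infty$, with unitary generators $U_1,U_2,\dots$. Put $U_0=1$ and
$$E_n={\rm span}[U_0,\dots,U_{n-1}].$$
Kirchberg \cite{Kir} showed that a $C^*$-algebra $A$ has the WEP of Lance \cite{Lan} if and only if $\CC\otimes_{\min}A=\CC\otimes_{\max}A$. As in \cite{P19}, this equality will serve as the definition. Our purpose is to give a simpler proof of the following result \cite[Th. 0.4 and Cor. 0.6]{P19}.

\begin{thm}[Pisier]\label{main}
For a $C^*$-algebra $A\subset B(H)$, these conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\|t\|_{\CC\otimes_{\min}A}=\|t\|_{\CC\otimes_{\max}A}$ for all $n\ge1$ and all $t\in E_n\otimes A$.
\item[{\rm (ii)}] The same equality holds for all $t\in\CC\otimes A$, that is, $A$ has the WEP.
\end{itemize}
\end{thm}

It can be restated using the dec-norm, whose definition is recalled in \S\ref{sdec}.

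\begin{cor}\label{cmain}
Write $i:A\to B(H)$ for the inclusion. Each of the following is equivalent to the WEP of $A$:
\begin{itemize}
\item[{\rm (i)}] $\|T\|_{dec}=\|T\|_{cb}$ for all $n\ge1$ and all linear $T:\ell_\infty^n\to A$.
\item[{\rm (i)'}] $\|T\|_{dec}=\|iT\|_{dec}$ for all $n\ge1$ and all linear $T:\ell_\infty^n\to A$.
\end{itemize}
\end{cor}

For von Neumann algebras, Corollary \ref{cmain} is Haagerup's characterization of injectivity \cite{Ha}. If the hypothesis is imposed on all the algebras $M_N(A)$, the theorem follows from \cite[Th. 1]{P96} and the corollary is due to Junge and Le Merdy \cite{JLM}. The difficulty is to do without matrices. Haagerup announced that this is possible, and the first available proof is Pisier's, in \cite{P19} and \cite[chap. 23]{P20}. We know of no other. As there, both statements will be derived from a theorem on general inclusions $A\subset B$ (Theorem \ref{gen} below).

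Pisier first passes to the biduals, by a local reflexivity theorem for decomposable maps. He reduces to $\sigma$-finite algebras through a decomposition into summands $B(H_i)\bar\otimes N_i$. He then uses Smith's theorem on module maps \cite{Sm} to make a certain contraction completely contractive, extends it by Arveson's theorem, and concludes with Choi's multiplicative domains.

None of these five tools is used in our proof of Theorem \ref{gen}. We extend a \emph{scalar} form, for which an isometric hypothesis is exactly what is needed. In a cyclic representation of $A$ this one form already determines all the operators involved, and the GNS construction produces the weak expectation (\S\ref{scyc}). Since the argument applies to every cyclic representation, a decomposition of the center finishes the proof (\S\ref{sred}). These two sections contain the whole of the hard implication. Only the statements about dec-norms depend on \S\ref{sdec}.

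\begin{rem}\label{credit}
We keep two ideas from \cite{P19}: to send the free generators to unitaries in the commutant of a cyclic representation, and to exploit the rigidity of unitaries under compression, as was already done in \cite{P96}. Obtaining weak expectations from the commutant and the max-norm goes back to Lance \cite{Lan} (see \cite[\S3.6]{BO}). Extensions of a state together with the forms it dominates appear in Kavruk's criterion \cite[Th. 2.1]{Kav}, where the extension procedure is required to be completely positive. The central decomposition in \S\ref{sred} is classical. Our contribution is the scalar argument of Lemma \ref{key} and the shortening that results from it.
\end{rem}

Algebras and inclusions are not assumed unital. Representations are nondegenerate, and ``c.c.p.'' means contractive and completely positive.

\section{The max-norm}\label{smax}

We recall some textbook facts (see \cite[\S\S3.2--3.5]{BO}). Let $C,D$ be $C^*$-algebras. Given linear maps $\sigma:C\to B(K)$ and $\pi:D\to B(K)$, define $\sigma\cdot\pi$ on the algebraic tensor product by $(\sigma\cdot\pi)(c\otimes x)=\sigma(c)\pi(x)$. The max-norm of $t\in C\otimes D$ is the supremum of $\|(\sigma\cdot\pi)(t)\|$ over all pairs of representations with commuting ranges. By the GNS construction, every state on $C\otimes_{\max}D$ is a vector state of some such $\sigma\cdot\pi$. Moreover, if $\theta:C\to B(K)$ and $\Phi:D\to B(K)$ are c.c.p. maps with commuting ranges, then \cite[Th. 3.5.3]{BO} gives
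\begin{equation}\label{ccp}
\|(\theta\cdot\Phi)(t)\|\le\|t\|_{C\otimes_{\max}D}\qquad(t\in C\otimes D).
\end{equation}

By the universal property of $\CC$, for $x_0,\dots,x_{n-1}\in D$ we have
\begin{equation}\label{sup}
\Big\|\sum U_j\otimes x_j\Big\|_{\CC\otimes_{\max}D}=\sup\Big\|\sum u_j\pi(x_j)\Big\|,
\end{equation}
where $\pi$ ranges over the representations of $D$ and the $u_j$ over the unitaries of $\pi(D)'$. There is no need to impose $u_0=1$, since the sum can be multiplied by $u_0^*$.

The next theorem is needed only at the end, to specialize Theorem \ref{gen} to $B=B(H)$. It plays the same role in \cite{P19}.

\begin{thm}[Kirchberg \cite{Kiuhf}, see also \cite{P96}]\label{kir}
For every Hilbert space $H$, the min- and max-norms coincide on $\CC\otimes B(H)$.
\end{thm}

\section{Dec-norms as max-norms}\label{sdec}

Haagerup's norm $\|T\|_{dec}$ of a linear map $T:\ell_\infty^n\to D$ is the infimum of $\max\{\|S_1\|,\|S_2\|\}$ over the completely positive maps $S_1,S_2:\ell_\infty^n\to D$ for which
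$$\lambda\mapsto\begin{pmatrix}S_1(\lambda)&T(\lambda)\\ T(\lambda^*)^*&S_2(\lambda)\end{pmatrix}$$
is completely positive. It depends on the target algebra $D$, and it clearly does not increase when $T$ is followed by a c.c.p. map. The next identity is known (see \cite[Lemma 4.1]{P19}). We prove it to keep the note self-contained.

\begin{lem}\label{dec}
Let $e_0,\dots,e_{n-1}$ be the canonical basis of $\ell_\infty^n$. Put $x_j=T(e_j)$ and $t=\sum U_j\otimes x_j$. Then $\|T\|_{dec}=\|t\|_{\CC\otimes_{\max}D}$.
\end{lem}

\begin{proof}
Let $R=M_2(D)$ and $h_j=\left(\begin{smallmatrix}0&x_j\\x_j^*&0\end{smallmatrix}\right)$. A map on $\ell_\infty^n$ is completely positive exactly when it is positive on each $e_j$, and its norm is then attained at $1$. Hence
\begin{equation}\label{inf}
\|T\|_{dec}=\inf\Big\{\Big\|\sum d_j\Big\| : d_j\in R_{sa},\ d_j\ge\pm h_j\Big\}.
\end{equation}
Indeed, the definition gives this formula with diagonal $d_j$ satisfying $d_j+h_j\ge0$. Conjugation by ${\rm diag}(1,-1)$ changes the sign of $h_j$, so such $d_j$ dominate $\pm h_j$. Averaging with this conjugation also shows that the infimum in \eqref{inf} may be restricted to diagonal $d_j$.

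Let $d_j={\rm diag}(a_j,b_j)\ge\pm h_j$ and let $\pi,u_j$ be as in \eqref{sup}. Apply $\pi$ to the entries of $d_j+h_j$, conjugate by ${\rm diag}(u_j,1)$ and sum over $j$. The result is a positive matrix with diagonal entries $\pi(\sum a_j)$, $\pi(\sum b_j)$ and upper right entry $\sum u_j\pi(x_j)$. Thus $\|\sum u_j\pi(x_j)\|\le\|\sum d_j\|$, which proves $\|t\|_{\max}\le\|T\|_{dec}$.

For the converse, consider on $R_{sa}\times R_{sa}^n\times R_{sa}^n$ the sublinear functional
$$p(y,(y_j),(z_j))=\inf\Big\{\Big\|\Big(y+\sum d_j\Big)_+\Big\| : d_j\ge0,\ d_j\ge y_j,\ d_j\ge z_j\Big\}.$$
By \eqref{inf} its value at $(0,(h_j),(-h_j))$ is $\|T\|_{dec}$. Choose a real linear form $(\phi,(\alpha_j),(\beta_j))$ dominated by $p$ and equal to $p$ at this point. Since $p$ vanishes when all entries are $\le0$, the forms $\phi,\alpha_j,\beta_j$ are positive. Since $p(y,0,0)\le\|y\|$, we have $\|\phi\|\le1$. For $b\ge0$, taking $y=-b$, $y_j=z_j=b$ for one index $j$ and all other entries zero gives $p=0$, so $\alpha_j+\beta_j\le\phi$.

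Consequently, in the GNS representation $(\Pi,\zeta)$ of $\phi$, we have $\alpha_j-\beta_j=\langle c_j\Pi(\cdot)\zeta,\zeta\rangle$ with $c_j\in\Pi(R)'$ and $-1\le c_j\le1$. We may assume that $\Pi$ is a representation $\pi$ of $D$ applied entrywise, so that $\Pi(R)'$ is the diagonal copy of $\pi(D)'$. Then
$$\|T\|_{dec}=\sum(\alpha_j-\beta_j)(h_j)\le\Big\|\sum c_j\Pi(h_j)\Big\|=\Big\|\sum c_j\pi(x_j)\Big\|.$$
Each $c_j$ is the mean of the two unitaries $c_j\pm\sqrt{-1}\,(1-c_j^2)^{1/2}$, so by \eqref{sup} the right side is at most $\|t\|_{\max}$.
\end{proof}

\section{The cyclic case}\label{scyc}

From now on $A$ is a $C^*$-subalgebra of a $C^*$-algebra $B$. We consider the property
\begin{equation}\tag{$\PP_n$}
\|t\|_{\CC\otimes_{\max}A}=\|t\|_{\CC\otimes_{\max}B}\qquad\text{for all }t\in E_n\otimes A.
\end{equation}

\begin{dfn}
A \emph{weak expectation} for a representation $\pi$ of $A$ is a c.c.p. map $\Phi:B\to\pi(A)''$ that extends $\pi$.
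\end{dfn}

\begin{lem}\label{key}
Assume $(\PP_n)$. Let $\pi:A\to B(K)$ be a representation with a cyclic unit vector $\xi$, and let $u_1,\dots,u_{n-1}$ be unitaries in $\pi(A)'$. Then $\pi$ extends to a c.c.p. map $\Phi:B\to B(K)$ whose range commutes with every $u_j$.
\end{lem}

\begin{proof}
Put $u_0=1$ and define a linear form on $E_n\otimes A$ by
$$f\Big(\sum U_j\otimes a_j\Big)=\sum\langle u_j\pi(a_j)\xi,\xi\rangle.$$
By \eqref{sup} and $(\PP_n)$ we have $|f(t)|\le\|t\|_{\CC\otimes_{\max}B}$. By Hahn--Banach, $f$ extends to a form of norm at most $1$ on $\CC\otimes_{\max}B$, still denoted by $f$.

This extension is a state. If $A$ contains a unit of $B$, this is because $f(1\otimes1)=1$. In general, extend $f$ further to the unitization with the same norm, and let $(q_\lambda)$ be an approximate unit of $A$ with $0\le q_\lambda\le1$. Then $f(1\otimes q_\lambda)\to1$ and $\|2(1\otimes q_\lambda)-1\|\le1$. Thus $|2-f(1)|\le1$, which forces $f(1)=1$.

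The GNS construction for $f$ gives a representation $\rho:B\to B(L)$, a unit vector $\eta\in L$ and unitaries $w_j\in\rho(B)'$, with $w_0=1$, such that $f(U_j\otimes b)=\langle w_j\rho(b)\eta,\eta\rangle$ for $b\in B$. For $a,a'\in A$ and $0\le j<n$, evaluating $f$ at $U_j\otimes (a')^*a$ gives
\begin{equation}\label{coef}
\langle w_j\rho(a)\eta,\rho(a')\eta\rangle=\langle u_j\pi(a)\xi,\pi(a')\xi\rangle.
\end{equation}
The vectors $\pi(a)\xi$ are dense in $K$. So the case $j=0$ shows that $V\pi(a)\xi=\rho(a)\eta$ defines an isometry $V:K\to L$, and clearly $V\pi(a)=\rho(a)V$. Now \eqref{coef} reads $V^*w_jV=u_j$. Therefore
$$(w_jV-Vu_j)^*(w_jV-Vu_j)=1-u_j^*u_j-u_j^*u_j+1=0,$$
that is, $w_jV=Vu_j$. The c.c.p. map $\Phi(b)=V^*\rho(b)V$ extends $\pi$, and
\[
u_j^*\Phi(b)u_j=V^*w_j^*\rho(b)w_jV=\Phi(b)\qquad(b\in B).\qedhere
\]
\end{proof}

\begin{cor}\label{cyc}
If $(\PP_n)$ holds for all $n$, then every cyclic representation $\pi$ of $A$ has a weak expectation.
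\end{cor}

\begin{proof}
The c.c.p. maps $B\to B(K)$ extending $\pi$ form a compact set for pointwise convergence in the weak operator topology. For each unitary $u\in\pi(A)'$, the maps whose range commutes with $u$ form a closed subset. By Lemma \ref{key} these subsets have the finite intersection property. A map belonging to all of them takes its values in $\pi(A)''$.
\end{proof}

\section{Reduction to the cyclic case}\label{sred}

\begin{pro}\label{all}
If every cyclic representation of $A$ has a weak expectation, then so does every representation $\pi:A\to B(K)$.
\end{pro}

\begin{proof}
Let $M=\pi(A)''$. For a unit vector $\xi\in K$, let $\pi_\xi$ be the cyclic subrepresentation on $K_\xi=\overline{\pi(A)\xi}$. Restriction to $K_\xi$ is a normal $*$-homomorphism of $M$ onto $\pi_\xi(A)''$. Its kernel is $(1-z_\xi)M$ for a central projection $z_\xi\ne0$, so it identifies $z_\xi M$ with $\pi_\xi(A)''$. By hypothesis there is thus a c.c.p. map $\Phi_\xi:B\to z_\xi M$ with $\Phi_\xi(a)=z_\xi\pi(a)$ for $a\in A$.

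Take a maximal set $X$ of unit vectors for which the $z_\xi$ are pairwise orthogonal. Then $z=\sum_{\xi\in X}z_\xi$ equals $1$. Otherwise $z$ would kill some unit vector $\eta$, hence all of $K_\eta$, and $zz_\eta=0$ would contradict maximality. So $\Phi=\bigoplus_{\xi\in X}\Phi_\xi$ is a weak expectation for $\pi$.
\end{proof}

\section{General inclusions and the WEP}\label{sgen}

We can now prove the general form of Pisier's result \cite[Th. 10.1]{P19}. The equivalence of its last three conditions is due to Kirchberg \cite{Kir}.

\begin{thm}\label{gen}
For an inclusion $i:A\to B$ of $C^*$-algebras, these conditions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\|T\|_{dec}=\|iT\|_{dec}$ for all $n\ge1$ and all $T:\ell_\infty^n\to A$.
\item[{\rm (i)'}] $(\PP_n)$ holds for all $n\ge1$.
\item[{\rm (ii)}] $\|v\|_{dec}=\|i^{**}v\|_{dec}$ for all $n\ge1$ and all $v:\ell_\infty^n\to A^{**}$.
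\item[{\rm (iii)}] $A^{**}$ is the range of a c.c.p. projection $P$ defined on $B^{**}$.
\item[{\rm (iv)}] $\|t\|_{C\otimes_{\max}A}=\|t\|_{C\otimes_{\max}B}$ for all $C^*$-algebras $C$ and all $t\in C\otimes A$.
\item[{\rm (v)}] Condition {\rm (iv)} holds for $C=\CC$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (i)'. By Corollary \ref{cyc} and Proposition \ref{all}, every representation of $A$ has a weak expectation. Let $\sigma,\pi$ be commuting representations of $C$ and $A$, and let $\Phi$ be a weak expectation for $\pi$. Its range commutes with $\sigma(C)$, so for $t\in C\otimes A$ inequality \eqref{ccp} gives
$$\|(\sigma\cdot\pi)(t)\|=\|(\sigma\cdot\Phi)(t)\|\le\|t\|_{C\otimes_{\max}B}.$$
Hence $\|t\|_{C\otimes_{\max}A}\le\|t\|_{C\otimes_{\max}B}$. The reverse inequality always holds, so we have (iv). The implications (iv) $\Rightarrow$ (v) $\Rightarrow$ (i)' are obvious.

Assume (i)' again. A weak expectation for the universal representation is a c.c.p. map $B\to A^{**}$ fixing $A$. Its normal extension to $B^{**}$ is c.c.p. and fixes $A^{**}$, which gives (iii). Next, (iii) implies (ii), because $v=Pi^{**}v$ and c.c.p. maps do not increase the dec-norm.

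A representation of a $C^*$-algebra $D$ extends to $D^{**}$ with the same commutant. By \eqref{sup} and Lemma \ref{dec}, a map $\ell_\infty^n\to D$ therefore has the same dec-norm into $D$ as into $D^{**}$. Applied to $D=A$ and $D=B$, this shows that (ii) implies (i). Finally, (i) and (i)' are equivalent by Lemma \ref{dec}.
\end{proof}

The von Neumann algebra version \cite[Th. 10.4]{P19} is now a consequence.

\begin{cor}
An inclusion $M\subset\mathcal M$ of von Neumann algebras satisfies the conditions of Theorem \ref{gen} if and only if there is a c.c.p. projection of $\mathcal M$ onto $M$.
\end{cor}

\begin{proof}
Under (i)', a weak expectation for the identity representation of $M$ is such a projection. Conversely, such a projection gives (i), since it does not increase the dec-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $t\in\CC\otimes A$, the injectivity of the min-norm and Theorem \ref{kir} give
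$$\|t\|_{\CC\otimes_{\min}A}=\|t\|_{\CC\otimes_{\min}B(H)}=\|t\|_{\CC\otimes_{\max}B(H)}.$$
So conditions (i) and (ii) of Theorem \ref{main} are conditions (i)' and (v) of Theorem \ref{gen} for $B=B(H)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmain}]
For maps with target $B(H)$ the dec-norm equals the cb-norm. This is the Wittstock--Paulsen theorem, in the form given in \cite[Th. 1.6]{Ha}. Hence $\|iT\|_{dec}=\|T\|_{cb}$, and both conditions of the corollary amount to (i) in Theorem \ref{gen} for $B=B(H)$. This is equivalent to (v), which we have just identified with the WEP.
\end{proof}

\begin{rem}
It is noted in \cite[Remark 10.2]{P19} that a direct proof of (i)' $\Rightarrow$ (iv) seemed to be missing. The one above involves no biduals, and even \S\ref{sred} can be dispensed with. Given commuting representations $\sigma,\pi$ of $C,A$ and a unit vector $\xi$, let $\theta$ be the compression of $\sigma$ to $K_\xi=\overline{\pi(A)\xi}$. It is c.c.p. with values in $\pi_\xi(A)'$. Corollary \ref{cyc} provides a weak expectation $\Phi$ for $\pi_\xi$, and by \eqref{ccp}, for $t\in C\otimes A$,
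$$\|(\sigma\cdot\pi)(t)\xi\|^2=\langle(\theta\cdot\Phi)(t^*t)\xi,\xi\rangle\le\|t\|^2_{C\otimes_{\max}B}.$$
Thus Theorem \ref{main} follows from \S\ref{scyc}, this inequality and Kirchberg's theorem.
\end{rem}

\begin{rem}[Three terms]
Haagerup \cite{Ha} asked whether a von Neumann algebra satisfying Corollary \ref{cmain}\,(i) for $n=3$ must be injective. Pisier related this question to the generator problem \cite[Remark 10.5]{P19}, and Okayasu \cite{Ok} has recently answered it affirmatively. The preprint \cite{OAI} announces that every von Neumann algebra with separable predual is generated by two self-adjoint elements, and hence by two unitaries. Okayasu points out that this would shorten his proof \cite[Remark 6.3]{Ok}.

If that announced result is granted, $(\PP_3)$ implies all the conditions of Theorem \ref{gen}, for any inclusion of $C^*$-algebras. Indeed, let $\xi$ be cyclic for $\pi$, and let $N$ be the von Neumann algebra generated by finitely many unitaries of $\pi(A)'$. Since $\xi$ is separating for $N$, this algebra acts faithfully on the separable space $\overline{N\xi}$, so it is generated by two unitaries. Lemma \ref{key} with $n=3$ then gives a c.c.p. extension of $\pi$ with values in $N'$, which is all that the proof of Corollary \ref{cyc} requires. Nothing else in this note depends on \cite{OAI}.
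\end{rem}

\end{document}
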